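\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.12in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\sH}{\mathscr H}
\newcommand{\LR}{\textup{\textbf{LR}}}
\newcommand{\PW}{\textup{\textbf{PW}}}
\newcommand{\Cpx}{\textup{\textbf{C}}}
\newcommand{\Gap}{\textup{\textbf{G}}}
\newcommand{\D}{\textup{\textbf{D}}}
\newcommand{\DF}{\ensuremath{\mathbf D_F}}
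\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diam}{diam}

\title[A short proof for polytopal windows]{A short proof of the characterisation of linear repetitivity for polytopal cut and project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walton has shown that three properties of a cut and project set with a polytopal window are equivalent: linear repetitivity, positivity of weights, and low complexity together with an inhomogeneous Diophantine condition. We give a short proof in the same generality, so the window may be non-convex, disconnected or labelled, and no homogeneity is assumed. One application of the pigeonhole principle takes the place of the formula for the complexity exponent and of the structure theory built upon it. The Diophantine condition is expressed through the gaps between vertices and hyperplanes, with one exponent for each hyperplane, and in this form it characterises linear repetitivity without any decomposition of the scheme. The only theorem we quote is the uniform distribution of model sets.
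\end{abstract}

\maketitle

\section*{Introduction}

A Delone set is linearly repetitive (\LR) if each of its patches of radius \(r \geq 1\) reappears in every ball whose radius is a fixed multiple of \(r\). Lagarias and Pleasants \cite[Problem 8.3]{LP03} asked which cut and project sets have this property. For Sturmian sequences the answer goes back to Morse and Hedlund \cite{MH40}: the slope must be badly approximable. Haynes, Koivusalo and Walton \cite{HKW18} treated cubical windows in all dimensions. Koivusalo and Walton \cite{KWII} then treated convex polytopal windows which are weakly homogeneous, that is, whose faces are rationally placed with respect to the lattice. Finally, Walton \cite{Wal24} removed both convexity and weak homogeneity.

Our purpose is to give a simpler proof of this last result, which is the equivalence of (1), (2) and (3) below \cite[Theorem 4.12]{Wal24}. For a pattern of dimension \(d\), low complexity (\Cpx) means that there are \(O(r^d)\) patches of radius \(r\), and positivity of weights (\PW) means that each has frequency at least a constant times \(r^{-d}\). The terms in (3) are defined in Sections \ref{sec: basic} and \ref{sec: Diophantine}. They refer to a decomposition \(X_1 \oplus \cdots \oplus X_\ell\) of the internal space with factors of constant stabiliser rank, and any such decomposition may be used.

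\begin{main}
The following properties of a polytopal cut and project scheme are equivalent:
\begin{enumerate}
\item \LR;
\item \PW;
\item \Cpx\ holds, and \(\Gamma_i[f,f']\) is Diophantine in \(X_i\) with respect to \(\{v(f')_i - v(f)_i\}\) for all flags \(f\), \(f'\) and all \(i\);
\item \Cpx\ and \Gap\ hold.
\end{enumerate}
\end{main}

The proof passes through the additional statement (4). To describe the gap condition \Gap, translate the supporting hyperplanes of the window by the lattice vectors of size at most \(r\). Then \Gap\ asks that each vertex of the resulting arrangement is either on, or at distance at least \(cr^{-\delta_H}\) from, each translate of a supporting hyperplane \(H\). Here \(\delta_H+1\) is the rank of the lattice modulo the stabiliser of \(H\).

The two results stated in the introduction of \cite{Wal24} are consequences, and we prove them too, keeping their lettering. The properties \D\ and \DF\ are the homogeneous and inhomogeneous Diophantine conditions of Definition \ref{def: D}.

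\begin{lettered}\label{thm: A}
A weakly homogeneous polytopal scheme is \LR\ if and only if it satisfies \Cpx\ and \D.
\end{lettered}

\begin{lettered}\label{thm: B}
Every \LR\ polytopal scheme satisfies \Cpx\ and \DF. In the other direction, \LR\ follows from \Cpx\ together with \DF\ for the lattice \(\frac1N\Gamma\). Here \(N \in \N\) depends only on the projected lattice and the directions of the supporting hyperplanes, and \(N=1\) in codimension one.
\end{lettered}

The proof in \cite{Wal24} is the last stage of a development over three papers. After removing labels, it determines the exact growth exponent of the complexity function of every polytopal scheme, following \cite{Jul10, KWI}. It then quotes the analysis of this formula in \cite[Theorem 2.8]{KWII} to split the lattice, and uses a graph on the supporting subspaces to decompose the scheme. Vertices are compared with lattice points factor by factor, and a transference theorem is applied in each factor.

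Two observations shorten this route. The first is that the splitting needs no complexity formula. In coordinates given by supporting hyperplanes, \Cpx\ forces a certain set of about \(r^d\) lattice points to fill a positive proportion of the product of its coordinate projections. That set then has many points on a line in each coordinate direction, and their differences split the lattice (Proposition \ref{prop: complexity}). The second is that it is better to measure from a vertex to a hyperplane than from a vertex to another vertex. Each such distance comes with its own exponent, so there is no need for factors. It is also an affine function on each cell of the arrangement, so a barycentre of vertices is automatically far from every wall. A single weighted norm then gives \LR\ (Proposition \ref{prop: sufficient}). Decompositions appear only in Section \ref{sec: dictionary}, in order to state (3) and to match it with (4).

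Much of the framework is inherited. Acceptance domains, cut regions and the counting of patches by slicing a small box come from \cite{Jul10, KWI}. The statements in Section \ref{sec: complexity} are known from \cite{KWII, Wal24}, with precursors in \cite{FHK02, HKW18}; so is the exchange of one hyperplane of a flag. Sliding a face along its stabiliser and cutting a corner from a box are Walton's ideas \cite[Lemmas 2.13 and 4.8]{Wal24}. The plan of combining large acceptance domains with transference is that of \cite{HKW18, KWII}, and the criterion of \cite{HKW18} for cubical windows already treats one linear form at a time. Our rescaling of the total space is the classical approach to transference by the geometry of numbers, compare \cite[Chapter V]{Cas57}. To our knowledge, the pigeonhole proof of the splitting and the route through \Gap\ are new. The reduction of disconnected internal spaces to Euclidean ones in \cite[Section 5]{Wal24} is a separate result, which we do not revisit.

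Section \ref{sec: basic} fixes notation and introduces acceptance domains. Section \ref{sec: complexity} characterises low complexity. In Section \ref{sec: Diophantine} we define the Diophantine conditions and compare them, and in Section \ref{sec: proof} we prove the three theorems above. Section \ref{sec: examples} checks \Gap\ in two families of examples.

\section{Basic definitions}\label{sec: basic}

We write \(a \ll b\), \(b \gg a\) or \(a = O(b)\) when \(a\) is bounded by a constant multiple of \(b\). Constants may depend on the scheme and on choices fixed in advance, but never on the radius \(r \geq 1\).

\subsection{Polytopal schemes}
The setting is that of \cite{Wal24}. The {\bf total space} \(\E = \E_\vee \times X\) is the product of a {\bf physical space} of dimension \(d \geq 1\) and an {\bf internal space} of dimension \(n \geq 1\), and \(k \coloneqq d+n\). The lattice \(\Gamma < \E\) projects injectively to both factors and densely to \(X\). \emph{We identify \(\Gamma\), and its rational span \(\Q\Gamma\), with their images in \(X\)}, and write \(g_\vee\) for the physical component of \(g \in \Q\Gamma\).

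The {\bf window} is a union \(W = W_1 \cup \cdots \cup W_m \subset X\) of non-empty {\bf polytopal} sets with disjoint interiors. This means that each \(W_j\) is compact, is the closure of its interior, and has boundary covered by finitely many hyperplanes \(H\), each having a point \(w_H\) near which \(W_j\) coincides with a closed half-space bounded by \(H\). Let \(\sH\) be the set of all these {\bf supporting hyperplanes}, and fix one such point \(w_H\) for each. We assume that \(\Gamma\) misses every \(\partial W_j\). The {\bf cut and project set} is
\[
\Lambda \coloneqq \{\gamma_\vee \mid \gamma \in \Gamma \cap W\},
\]
with \(\gamma_\vee\) labelled by the index \(j\) for which \(\gamma \in W_j\). The scheme is {\bf weakly homogeneous} if the sets \(H + \Q\Gamma\), for \(H \in \sH\), have a common point.

For each \(H \in \sH\) fix a non-zero linear form \(\lambda_H\) which is constant on \(H\), and put
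\[
V(H) \coloneqq \ker \lambda_H, \qquad \delta_H \coloneqq \rk \lambda_H(\Gamma) - 1.
\]
As \(\lambda_H(\Gamma)\) is dense in \(\R\), we have \(\delta_H \geq 1\). The forms \(\lambda_H\) span the dual of \(X\). Otherwise, through a point of \(W\) on no supporting hyperplane there would pass a line missing \(\partial W\), although \(W\) is bounded. The choice of norms does not affect any of the theorems, so we take any norm on \(\E_\vee\) and set \(\|x\| \coloneqq \max_H |\lambda_H(x)|\) on \(X\). The {\bf height} of \(g \in \Q\Gamma\) is
\[
|g| \coloneqq \max\{1, \|g_\vee\|, \|g\|\}, \quad \text{and} \quad \Gamma(r) \coloneqq \{\gamma \in \Gamma \mid |\gamma| \leq r\}.
\]
A finitely generated subgroup of \(\Q\Gamma\) is discrete in \(\E\), so the height of a non-zero element is comparable to the size of its coordinates in a fixed basis. In particular, a homomorphism between such groups, or between finite products of them, increases heights by at most a constant factor.

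\begin{lemma}\label{lem: elementary}\leavevmode
\begin{enumerate}
\item[(a)] Fix \(\eta > 0\) and a subspace \(Y \leqslant X\) in which \(\Gamma \cap Y\) is dense. For every \(y \in Y\) there is some \(\sigma \in \Gamma \cap Y\) with \(\|y - \sigma\| < \eta\) and \(|\sigma| \ll 1 + \|y\|\).
\item[(b)] Fix a bounded interval and a subgroup of \(\R\) with a basis of \(\rho \geq 1\) elements. The interval contains \(O(r^{\rho-1})\) elements of the subgroup with coordinates \(O(r)\).
\item[(c)] For \(H \in \sH\) and \(r \geq 1\) there is some \(g \in \Gamma\) with \(|g| \ll r\) and \(0 < \lambda_H(g) \ll r^{-\delta_H}\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose a basis of \(Y\) in \(\Gamma\) whose norms sum to less than \(\eta\), and round the coordinates of \(y\). For (b), once \(\rho-1\) coordinates are chosen there are boundedly many choices for the last. Part (c) is Dirichlet's argument. Take \(\delta_H+1\) elements of \(\Gamma\) with \(\Z\)-independent images under \(\lambda_H\). Their combinations with coefficients in \(\{0, \ldots, \lceil r \rceil\}\) take more than \(r^{\delta_H+1}\) distinct values in an interval of length \(O(r)\), and we subtract the two whose values are closest.
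\end{proof}

\subsection{Flags, cuts and vertices}
A {\bf flag} is a set \(f \subseteq \sH\) of \(n\) hyperplanes whose forms are linearly independent. Its members meet in a point \(v(f)\), and every \(H \in \sH\) belongs to some flag. When \(f\) is understood, \((e_H)_{H \in f}\) denotes the basis of \(X\) dual to \((\lambda_H)_{H \in f}\). We define
\[
\Gamma[f] \coloneqq \bigcap_{H \in f} (V(H) + \Gamma) = \bigoplus_{H \in f} \lambda_H(\Gamma) e_H, \qquad \Gamma[f,f'] \coloneqq \Gamma[f] + \Gamma[f'].
\]
Thus \(\Gamma[f]\) contains \(\Gamma\) and is free Abelian of rank \(n + \sum_{H \in f} \delta_H\).

An {\bf \(r\)-cut} is a hyperplane \(H + \gamma\) with \(H \in \sH\) and \(\gamma \in \Gamma(r)\). An {\bf \(r\)-vertex} with flag \(f\) is the intersection of \(r\)-cuts \(H + \gamma_H\), one for each \(H \in f\). It is the point
\begin{equation}\label{eq: vertex}
v(f) + \sum_{H \in f} \lambda_H(\gamma_H) e_H.
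\end{equation}
An {\bf \(r\)-cell} is a connected component of the complement of the \(r\)-cuts. The closure of a bounded \(r\)-cell is a convex polytope whose vertices are \(r\)-vertices.

\subsection{Patches, complexity and repetitivity}
The {\bf \(r\)-patch} with centre \(y \in \Lambda\) is the labelled set of points of \(\Lambda - y\) of norm at most \(r\). Let \(p(r)\) be the number of distinct \(r\)-patches. The {\bf frequency} of a patch is the density of the set of its centres, divided by the density of \(\Lambda\). We consider three properties:
\begin{itemize}
\item[\LR:] for some \(R > 0\) and all \(r \geq 1\), each ball of radius \(Rr\) in \(\E_\vee\) contains a centre of every \(r\)-patch;
\item[\PW:] every \(r\)-patch has frequency \(\gg r^{-d}\);
\item[\Cpx:] \(p(r) \ll r^d\).
\end{itemize}
Packing \(\E_\vee\) with balls of radius \(Rr\) shows that \LR\ implies \PW, and \PW\ implies \Cpx\ because frequencies sum to \(1\); see \cite{BBL13} for background. The frequencies exist by the uniform distribution theorem \cite{Sch98, Moo02}, which we apply to them in the next subsection. It says that if \(U \subset X\) is bounded and has boundary of measure zero, then
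\begin{equation}\label{eq: ud}
\#\{\gamma \in \Gamma \cap U \mid \|\gamma_\vee\| \leq r\} = (c_0 \vol(U) + o(1))\, r^d \quad \text{as } r \to \infty,
\end{equation}
where \(c_0 > 0\) does not depend on \(U\).

\subsection{Acceptance domains}
Let \(O_0 \coloneqq X \setminus W\) and let \(O_j\) be the interior of \(W_j\) for \(j \geq 1\). These disjoint open sets cover \(\Gamma\). An acceptance domain of radius \(r\), or {\bf \(r\)-domain}, is a non-empty set of the form
\[
\bigcap_{\gamma \in \Gamma(r)} (O_{j(\gamma)} - \gamma), \quad \text{where } j \colon \Gamma(r) \to \{0, \ldots, m\} \text{ and } j(0) \neq 0.
\]
The \(r\)-domains are disjoint open subsets of \(W\) which cover \(\Gamma \cap W\), and they are refined as \(r\) increases. Their boundaries lie in the \(r\)-cuts, so each contains an \(r\)-cell.

Let \(r \geq \diam W\) and \(x \in \Gamma \cap W\). If \(x + \gamma \in W\) then \(\|\gamma\| \leq r\). Hence the \(r\)-patch with centre \(x_\vee\) records exactly which \(O_j\) contains \(x + \gamma\), for each \(\gamma \in \Gamma(r)\). As \(\Gamma\) is dense, \(r\)-patches correspond bijectively to \(r\)-domains. The patch belonging to \(A\) has set of centres \((\Gamma \cap A)_\vee\) and, by \eqref{eq: ud}, frequency \(\vol(A)/\vol(W)\).

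A hyperplane {\bf splits} a set if the set has points strictly on both sides of it. An open set which is not split lies in one of the two open half-spaces. Cuts can split domains, because a face of the window occupies only part of its hyperplane. We avoid this by working inside one small domain.

\begin{lemma}\label{lem: local}
There are \(\epsilon > 0\), \(r_0 \geq \diam W\), an \(r_0\)-domain \(A_0\) and a point \(o \in A_0\) with the following properties.
\begin{enumerate}
\item[(a)] \(A_0\) lies in the open ball \(B(o,\epsilon)\).
\item[(b)] If \(H \in \sH\), \(\gamma \in \Gamma(r)\) and \(\|w_H + \gamma - o\| < 2\epsilon\), then \(H + \gamma\) splits no \(r\)-domain \(A \subseteq A_0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose \(\epsilon\) so that, for each \(H\), some \(O_j\) agrees in \(B(w_H, 3\epsilon)\) with an open half-space bounded by \(H\). Take any \(o \in \Gamma \cap W\). The \(r\)-domain containing \(o\) lies in the compact set
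\[
Z_r \coloneqq \bigcap \{W - \gamma \mid \gamma \in \Gamma(r),\ o + \gamma \in W\}.
\]
By a standard argument these sets decrease to \(\{o\}\). Indeed, if \(o + u\) lies in all of them then \((\Gamma \cap W) + u \subseteq W\). Taking closures gives \(W + u \subseteq W\), so \(u = 0\). Thus (a) holds for large \(r_0\). In (b), the set \(A - \gamma\) lies in \(B(w_H, 3\epsilon)\), and for every \(j\) it is either contained in or disjoint from \(O_j\). So \(H\) does not split it.
\end{proof}

We fix these data from now on. For \(r \geq r_0\), every non-empty open subset of \(A_0\) contains a point of \(\Gamma\), and therefore meets an \(r\)-domain contained in \(A_0\).

\section{Complexity}\label{sec: complexity}

Since \(\rk(\Gamma \cap V(H)) = k - \delta_H - 1\), the next statement is the rank criterion of \cite[Corollary 2.11]{Wal24}. We prove it directly.

\begin{proposition}\label{prop: complexity}
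Property \Cpx\ holds if and only if \(\sum_{H \in f} \delta_H = d\) for every flag \(f\).
\end{proposition}

\begin{proof}
Assume \Cpx\ and fix a flag \(f\). Choose \(0 < \eta < \epsilon\) so that the box
\[
Q \coloneqq \{x \in X \mid |\lambda_H(x - o)| < 2\eta \text{ for all } H \in f\}
\]
lies in \(A_0\), and choose \(\tau_H \in \Gamma\) with \(\|w_H + \tau_H - o\| < \eta\). For large \(r\), put
\[
S \coloneqq \{\gamma \in \Gamma(r) \mid \|\gamma\| < \eta\}, \qquad m_H \coloneqq \#\lambda_H(S), \qquad r' \coloneqq r + \max_{H \in f} |\tau_H|.
\]
Then \(\#S \gg r^d\) by \eqref{eq: ud}, and \(m_H \to \infty\) with \(r\) by density. The hyperplanes \(H + \tau_H + \gamma\), for \(H \in f\) and \(\gamma \in S\), divide \(Q\) into \(\prod_{H \in f} (m_H + 1)\) open boxes. Each box meets an \(r'\)-domain contained in \(A_0\), and by Lemma \ref{lem: local}(b) no such domain meets two boxes. Since a point is determined by its coordinates \((\lambda_H)_{H \in f}\), we obtain
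\begin{equation}\label{eq: squeeze}
\#S \leq \prod_{H \in f} m_H \leq p(r') \ll r^d \ll \#S.
\end{equation}

Let \(K \in f\) and \(L_K \coloneqq \Gamma \cap \R e_K\). The set \(S\) is covered by \(\prod_{H \in f \setminus \{K\}} m_H\) lines parallel to \(e_K\), so by \eqref{eq: squeeze} one of them contains \(\gg m_K\) points of \(S\). Subtracting one of these points from each of them gives \(\gg m_K\) elements of \(L_K\), of height at most \(2r\) and norm less than \(2\eta\). Hence \(L_K \neq \{0\}\), and Lemma \ref{lem: elementary}(b) gives \(m_K \ll r^{\rk L_K - 1}\). Multiplying over \(K\) and using \eqref{eq: squeeze} again, we find that \(\sum_{K \in f} \rk L_K \geq d + n = k\). So \(\bigoplus_{K \in f} L_K\) has rank \(k\) and finite index in \(\Gamma\). Applying \(\lambda_K\) shows that \(\delta_K + 1 = \rk L_K\), and therefore \(\sum_{K \in f} \delta_K = d\).

Conversely, suppose that all of the sums equal \(d\). By Lemma \ref{lem: elementary}(b), only \(O(r^{\delta_H})\) distinct \(r\)-cuts \(H + \gamma\) meet \(W\), so \(W\) contains \(O(r^d)\) distinct \(r\)-vertices. At most \(\#\sH\) cuts pass through each, so each is a vertex of at most \(2^{\#\sH}\) cells. Every \(r\)-domain contains an \(r\)-cell, and \Cpx\ follows.
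\end{proof}

\begin{corollary}\label{cor: consequences}
Suppose that \Cpx\ holds.
\begin{enumerate}
\item[(a)] There is some \(N \in \N\) with \(\Gamma \leqslant \Gamma[f] \leqslant \frac1N \Gamma\) for every flag \(f\).
\item[(b)] Let \(f\) be a flag, \(J \in f\) and \(K \in \sH\). If \(\lambda_K(e_J) \neq 0\), then \((f \setminus \{J\}) \cup \{K\}\) is a flag and \(\delta_J = \delta_K\).
\item[(c)] There is some \(\kappa \geq r_0\) such that, for all \(r \geq 1\), no \(r\)-cut splits a \(\kappa r\)-domain contained in \(A_0\).
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop: complexity} each \(\Gamma[f]\) has rank \(k\), which gives (a). In (b), the number \(\lambda_K(e_J)\) is the coefficient of \(\lambda_J\) in \(\lambda_K\), so the exchange produces a flag. The exponents of both flags sum to \(d\), so \(\delta_J = \delta_K\).

For (c), let \(H \in \sH\) and take a flag containing it. By (a), the linear surjection \(x \mapsto N(x - \lambda_H(x) e_H)\) from \(X\) to \(V(H)\) maps \(\Gamma\) into \(\Gamma\). Hence \(\Gamma \cap V(H)\) is dense in \(V(H)\). An \(r\)-cut \(H + \gamma\) which misses \(B(o,\epsilon)\) splits no subset of \(A_0\), so suppose that it contains a point \(x\) of this ball. Lemma \ref{lem: elementary}(a), applied to \(x - w_H - \gamma \in V(H)\), gives \(\sigma \in \Gamma \cap V(H)\) with \(|\sigma| \ll r\) and \(\|w_H + \gamma + \sigma - o\| < 2\epsilon\). As \(H + \gamma = H + (\gamma + \sigma)\), the claim follows from Lemma \ref{lem: local}(b).
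\end{proof}

\section{Diophantine conditions}\label{sec: Diophantine}

\subsection{Gaps between vertices and cuts}
The {\bf gap} between a point \(x\) and a cut \(K + \gamma\) is the number \(|\lambda_K(x - w_K - \gamma)|\).

\begin{definition}\label{def: gap}
The scheme has property \Gap\ if there is some \(0 < c \leq 1\) such that, for all \(r \geq 1\), the gap between any \(r\)-vertex and any \(r\)-cut \(K + \gamma\) is either zero or at least \(c r^{-\delta_K}\).
\end{definition}

The equivalence of (1), (2) and (4) in the Main Theorem uses nothing else from this section.

\subsection{Comparison with Walton's conditions}\label{sec: dictionary}
Let \(Y \neq \{0\}\) be a subspace of \(X\). A finitely generated group \(\Delta \leqslant \Q\Gamma \cap Y\) is {\bf Diophantine in \(Y\) with respect to} a finite set \(T \subset Y\) if
\[
\|g - y\| \gg |g|^{-\delta} \quad \text{for all } g \in \Delta \text{ and } y \in T \text{ with } g \neq y, \qquad \text{where } \delta \coloneqq \frac{\rk \Delta}{\dim Y} - 1.
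\]

A {\bf decomposition} is a direct sum \(X = X_1 \oplus \cdots \oplus X_\ell\) of non-zero subspaces such that each \(\lambda_H\) vanishes on all of them but one. The index of that one is the {\bf type} of \(H\). We write \(x_i\) for the component of \(x\) in \(X_i\), and put
\[
\Gamma_i \coloneqq \Gamma \cap X_i, \qquad \Gamma_i[f,f'] \coloneqq \Gamma[f,f'] \cap X_i, \qquad \delta_i \coloneqq \frac{\rk \Gamma_i}{\dim X_i} - 1.
\]
The factors have {\bf constant stabiliser rank} if, for each \(i\), the rank of \(\Gamma_i \cap V(H)\) is the same for all \(H\) of type \(i\). These are the decompositions used in \cite[Proposition 2.16]{Wal24}.

\begin{lemma}\label{lem: decomposition}
Given \Cpx, there is a decomposition whose factors have constant stabiliser rank. For every such decomposition, \(\Q\Gamma = \bigoplus_i \Q\Gamma_i\), and each \(H\) of type \(i\) satisfies \(\delta_H = \delta_i\) and, in any flag containing it, \(e_H \in X_i\).
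\end{lemma}

\begin{proof}
Consider any decomposition and any flag \(f\). If \(H \in f\) has type \(i\), then \(e_H\) and \((e_H)_i\) take the same values under all forms of \(f\), so \(e_H \in X_i\). The vectors \(e_H\) with \(H\) of type \(i\) therefore form a basis of \(X_i\). By Corollary \ref{cor: consequences}(a), \(\Q\Gamma = \bigoplus_{H \in f} \Q\lambda_H(\Gamma) e_H\). Hence
\[
\Q\Gamma = \bigoplus_i \Q\Gamma_i \qquad \text{and} \qquad \rk \Gamma_i = \sum_{H \in f \text{ of type } i} (\delta_H + 1).
\]
By the first identity, \(\lambda_K(\Gamma_i)\) has rank \(\delta_K + 1\) for every \(K \in \sH\) of type \(i\), so \(\Gamma_i \cap V(K)\) has rank \(\rk \Gamma_i - \delta_K - 1\). Thus constant stabiliser rank means exactly that \(\delta_K\) depends only on the type of \(K\). By the second identity the common value is then \(\delta_i\). For existence, sort the basis \((e_H)_{H \in f}\) into classes by the value of \(\delta_H\) and let the \(X_i\) be their spans. Corollary \ref{cor: consequences}(b) shows that this is a decomposition of the required kind.
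\end{proof}

Whenever \Cpx\ holds we fix an arbitrary decomposition of this kind. Note that
\begin{equation}\label{eq: sandwich}
\Gamma_i \leqslant \Gamma_i[f,f'] \leqslant \tfrac1N \Gamma_i,
\end{equation}
so all three groups have Diophantine exponent \(\delta_i\).

\begin{definition}\label{def: D}
Let \(F\) be the set of differences \(v(f') - v(f)\) over pairs of flags, and let \(F_i\) be its projection to \(X_i\). Property \D\ says that each \(\Gamma_i\) is Diophantine in \(X_i\) with respect to \(\{0\}\). Property \DF\ says the same with respect to \(F_i\).
\end{definition}

\begin{proposition}\label{prop: dictionary}
Statements \textup{(3)} and \textup{(4)} of the Main Theorem are equivalent.
\end{proposition}

\begin{proof}
Both include \Cpx. By \eqref{eq: vertex}, vertices \(v\) and \(v'\) with flags \(f\) and \(f'\) satisfy
\begin{equation}\label{eq: difference}
v - v' = g - (v(f') - v(f)),
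\end{equation}
where \(g\) is the image of their \(2n\) defining lattice vectors under a surjective homomorphism \(\Gamma^{2n} \to \Gamma[f,f']\). So \(|g| \ll r\) if \(v\) and \(v'\) are \(r\)-vertices. The homomorphism has a right inverse, as its target is free Abelian, so each \(g \in \Gamma[f,f']\) arises from a pair of \(O(|g|)\)-vertices.

Assume \Gap. Given \(g \in \Gamma_i[f,f']\), take such a pair and put
\[
u \coloneqq (v - v')_i = g - (v(f')_i - v(f)_i).
\]
If \(u \neq 0\) then \(\lambda_K(u) \neq 0\) for some \(K \in f'\), necessarily of type \(i\). Now \(|\lambda_K(u)| = |\lambda_K(v - v')|\) is the gap between \(v\) and the translate of \(K\) through \(v'\). Hence \(\|u\| \gg |g|^{-\delta_K} = |g|^{-\delta_i}\), which proves (3).

Assume (3). Let \(v\) be an \(r\)-vertex with flag \(f\), and let \(K + \gamma\) be an \(r\)-cut at gap \(t > 0\) from it. Choose \(J \in f\) with \(\lambda_K(e_J) \neq 0\). If \(J\) has type \(i\) then \(e_J \in X_i\), so \(K\) has type \(i\) too. Replacing the translate of \(J\) through \(v\) by \(K + \gamma\) gives an \(r\)-vertex \(v'\) with flag \(f' = (f \setminus \{J\}) \cup \{K\}\). The other \(n-1\) hyperplanes are shared, so \(v - v'\) and \(v(f') - v(f)\) both lie in \(\R e_J \subseteq X_i\). Thus the element \(g\) in \eqref{eq: difference} lies in \(\Gamma_i[f,f']\), and (3) gives \(\|v - v'\| \gg r^{-\delta_i}\). Since \(v - v' = \pm t e_J / \lambda_K(e_J)\), we conclude that \(t \gg r^{-\delta_K}\).
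\end{proof}

\section{Necessary and sufficient conditions for \LR}\label{sec: proof}

\subsection{Small gaps give rare patches}

\begin{proposition}\label{prop: necessary}
\PW\ implies \Cpx\ and \Gap.
\end{proposition}

\begin{proof}
We have already seen that \Cpx\ holds. Let \(v\) be an \(r\)-vertex with flag \(f\), and let \(K + \gamma\) be an \(r\)-cut at gap \(t > 0\) from it. As \(\|v\| \ll r\), Lemma \ref{lem: elementary}(a) provides a lattice vector of height \(O(r)\) which translates \(v\) into \(A_0\). Translating the cuts with it preserves \(t\) and changes \(r\) by a bounded factor, so we may assume that \(v \in A_0\).

The signs of the forms are at our disposal. Choose that of \(\lambda_K\) so that \(K + \gamma\) has equation \(\lambda_K(x - v) = t\). Then choose the others so that \(\lambda_K = \sum_{H \in f} a_H \lambda_H\) with every \(a_H \geq 0\). Pick \(J \in f\) with \(a_J > 0\), so that \(\delta_J = \delta_K\) by Corollary \ref{cor: consequences}(b). For \(H \in f\) take \(g_H\) as in Lemma \ref{lem: elementary}(c), and consider the open set
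\[
P \coloneqq \{x \in X \mid \lambda_K(x - v) < t \text{ and } 0 < \lambda_H(x - v) < \lambda_H(g_H) \text{ for all } H \in f\}.
\]
The hyperplanes defining \(P\) are \(r'\)-cuts for some \(r' \ll r\). Since \(v\) is in the closure of \(P\), the open set \(P \cap A_0\) is non-empty and meets some \(\kappa r'\)-domain \(A \subseteq A_0\). By Corollary \ref{cor: consequences}(c), \(A \subseteq P\). Every \(x \in P\) satisfies \(0 < \lambda_J(x - v) < t / a_J\), and \(a_J\) has only finitely many possible values. So \PW\ and Proposition \ref{prop: complexity} give
\[
r^{-d} \ll \vol(A) \leq \vol(P) \ll t \prod_{H \in f \setminus \{J\}} r^{-\delta_H} = t\, r^{\delta_K - d}.
\]
Hence \(t \gg r^{-\delta_K}\).
\end{proof}

\subsection{Large gaps give linear repetitivity}
We need the classical fact that a lattice of bounded covolume with no short vectors has bounded covering radius. We include the usual packing proof.

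\begin{lemma}\label{lem: packing}
Let \(a\), \(b > 0\), and let \(\nu\) be a norm on \(\E\) whose unit ball has volume at least \(a \covol(\Gamma)\). If \(\nu \geq 2b\) on all non-zero lattice points, then every point of \(\E\) is within \(\nu\)-distance \(2/(ab^{k-1})\) of the lattice.
\end{lemma}

\begin{proof}
Let \(z\) have distance \(R > 0\) from the lattice, and join it by a segment to a nearest lattice point. By the triangle inequality, the point of the segment at distance \(s\) from this lattice point has distance exactly \(s\) from the lattice. Taking \(s = 0, 2b, 4b, \ldots\) gives at least \(R/(2b)\) points of the torus \(\E/\Gamma\) at mutual distances at least \(2b\). The open balls of radius \(b\) about them are embedded and disjoint, so \((R/(2b))\, a b^k \leq 1\).
\end{proof}

\begin{proposition}\label{prop: sufficient}
\Cpx\ and \Gap\ together imply \LR.
\end{proposition}

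\begin{proof}
Let \(c\) be the constant in \Gap. For \(r \geq 1\) define norms on \(X\) and on \(\E = \E_\vee \times X\) by
\[
\|x\|_r \coloneqq \max_{H \in \sH} r^{\delta_H} |\lambda_H(x)|, \qquad \nu_r(z,x) \coloneqq \max\{\|z\|/r, \|x\|_r\}.
\]

\emph{Every \(r\)-domain contains an open \(\|\cdot\|_r\)-ball of radius \(c/(n+1)\).} Take an \(r\)-cell inside the domain, and let \(x\) be the barycentre of \(n+1\) affinely independent vertices of its closure. For any \(r\)-cut \(K + \gamma\), these vertices lie in one closed half-space, and at least one of them is off the cut. By \Gap, the gap between \(x\) and the cut is at least \(c r^{-\delta_K}/(n+1)\). So the stated ball about \(x\) meets no \(r\)-cut, and lies in the cell.

\emph{Every point of \(\E\) is within \(\nu_r\)-distance \(R\) of the lattice, with \(R\) independent of \(r\).} Fix a flag \(f\). By Corollary \ref{cor: consequences}(b), each \(\lambda_K\) is a linear combination of those \(\lambda_H\), \(H \in f\), with \(\delta_H = \delta_K\). Hence \(\|x\|_r \ll \max_{H \in f} r^{\delta_H} |\lambda_H(x)|\), and the unit ball of \(\nu_r\) has volume
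\[
\gg r^d \prod_{H \in f} r^{-\delta_H} = 1.
\]
Now let \(\gamma \in \Gamma\) be non-zero with \(\nu_r(\gamma_\vee, \gamma) \leq 1\), so that \(\gamma \in \Gamma(r)\). Choose \(K\) with \(\lambda_K(\gamma) \neq 0\) and a flag \(f'\) containing \(K\). Then \(|\lambda_K(\gamma)|\) is the gap between \(v(f')\) and \(K + \gamma\), so \(\|\gamma\|_r \geq c\) by \Gap. Thus \(\nu_r \geq c\) on all non-zero lattice points, and Lemma \ref{lem: packing} applies.

Finally, fix \(M > \max\{1, (n+1)R/c\}\). Take any \(z \in \E_\vee\) and any \(r\)-domain \(A\), and let \(x\) be the centre of the ball found in \(A\) above. The second claim, used at radius \(Mr\), gives \(\gamma \in \Gamma\) with \(\|\gamma_\vee - z\| \leq RMr\) and \(\|\gamma - x\|_{Mr} \leq R\). Since every \(\delta_H \geq 1\),
\[
\|\gamma - x\|_r \leq M^{-1} \|\gamma - x\|_{Mr} < \frac{c}{n+1},
\]
and so \(\gamma \in A\). Therefore, for \(r \geq r_0\), every \(r\)-patch has a centre within distance \(RMr\) of \(z\). Smaller patches are contained in \(r_0\)-patches with the same centre, so \LR\ holds.
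\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of the Main Theorem]
We noted in Section \ref{sec: basic} that (1) implies (2). Proposition \ref{prop: necessary} shows that (2) implies (4), and Proposition \ref{prop: sufficient} that (4) implies (1). By Proposition \ref{prop: dictionary}, (3) and (4) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}]
Both hypotheses imply \Cpx, so we may take the least \(N\) satisfying Corollary \ref{cor: consequences}(a). It depends only on \(\Gamma \subset X\) and the subspaces \(V(H)\). If \(n = 1\) then \(\Gamma[f] = \Gamma\), so \(N = 1\). By the first inclusion in \eqref{eq: sandwich}, statement (3) implies \DF. By the second, \DF\ for \(\frac1N\Gamma\) implies (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A}]
Necessity follows from Theorem \ref{thm: B}, since \(0 \in F\). Conversely, assume \Cpx\ and \D, and let \(z\) lie in every \(H + \Q\Gamma\). Then \(v(f) - z \in \Q\Gamma[f] = \Q\Gamma\) for each flag \(f\). Hence \(F \subset \Q\Gamma\), and \(F_i \subset \Q\Gamma_i\) by Lemma \ref{lem: decomposition}. Choose a multiple \(M\) of \(N\) with \(MF_i \subset \Gamma_i\) for all \(i\). If \(g \in \frac1N\Gamma_i\) and \(y \in F_i\) are distinct, then \(M(g - y)\) is a non-zero element of \(\Gamma_i\) of height \(O(|g|)\). So \D\ gives \(\|g - y\| \gg |g|^{-\delta_i}\). This is \DF\ for \(\frac1N\Gamma\), and Theorem \ref{thm: B} gives \LR.
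\end{proof}

\section{Examples}\label{sec: examples}

We close by showing how (4) is checked in two familiar situations; compare the examples in \cite{KWII, Wal24}.

\subsection{Codimension one}
When \(n = 1\) every \(\delta_H\) equals \(d\), so \Cpx\ always holds. Cuts and vertices are both translates of endpoints of the \(W_j\). Up to scale, the gaps are the numbers \(\|\gamma - y\|\) with \(\gamma \in \Gamma\) and \(y \in F\). Thus \Gap\ is just \DF.

\subsection{Schemes defined over a number field}
Let \(\mathbb K \subset \R\) be a number field of degree \(q = k/n\). Suppose that \(X = \R^n\) and \(\Gamma \subset \mathbb K^n\), and that after a common translation the supporting hyperplanes have equations with coefficients in \(\mathbb K\). Such a translation changes neither exponents nor gaps. We have \(\delta_H + 1 \leq q\), while \(\Gamma \leqslant \Gamma[f]\) gives \(\sum_{H \in f} (\delta_H + 1) \geq nq\). So every \(\delta_H = q - 1\), and \Cpx\ holds.

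By \eqref{eq: vertex}, a gap \(t\) between an \(r\)-vertex and an \(r\)-cut lies in a fixed finitely generated subgroup of \(\mathbb K\) and has coordinates \(O(r)\). Its conjugates are therefore \(O(r)\), and its field norm is a rational number of bounded denominator. If \(t \neq 0\), this gives Liouville's inequality \(t \gg r^{-(q-1)}\). Hence \Gap\ holds and the scheme is \LR. With \(\mathbb K = \Q(\sqrt2)\) and \(\Gamma = \Z[e^{\pi i/4}] \subset \mathbb K^2\), this covers the Ammann--Beenker octagon, with or without its partition into eight labelled triangles.

\end{document}
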